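\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{A short construction of disjoint minimal models\\ for pmp actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zucker, extending a theorem of Weiss, showed that every countably infinite group has continuum many mutually disjoint minimal flows, each of which models every free measure-preserving action. We give a short, self-contained proof. Each flow is defined by requiring that certain finite patterns appear syndetically. Universality follows from a greedy packing, and disjointness from a union bound.
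\end{abstract}

Throughout, $G$ is a countably infinite group. A \emph{$G$-system} is a standard Borel probability space $(X,\mu)$ with a measure-preserving Borel action of $G$. It is \emph{free} if almost every point has trivial stabilizer. A \emph{$G$-flow} is a non-empty compact Hausdorff space on which $G$ acts by homeomorphisms. A flow is \emph{minimal} if all of its orbits are dense, and \emph{free} if all of its stabilizers are trivial. A family of flows is \emph{mutually disjoint} if its product is minimal.

A metrizable flow $Y$ is \emph{model-universal} if every free $G$-system $(X,\mu)$ is isomorphic to $(Y,\nu)$ for some invariant measure $\nu$. To check this, it is enough to find an injective, equivariant Borel map from an invariant conull Borel subset of $X$ into $Y$, since we can then push $\mu$ forward. Weiss \cite{W} proved that minimal model-universal flows exist. The purpose of this note is to give a simpler proof of the following theorem of Zucker \cite{Z}.

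\begin{theorem}
\label{Thm:Main}
There is a mutually disjoint family $\{Y_\alpha:\alpha\in 2^\omega\}$ of minimal, model-universal $G$-flows.
\end{theorem}

Elek \cite{E} found a minimal model-universal flow which is free, and Zucker showed that freeness can be added to Theorem~\ref{Thm:Main}. We prove this too, in the last section.

\begin{theorem}
\label{Thm:Free}
There is a mutually disjoint family $\{Z_\alpha:\alpha\in 2^\omega\}$ of free, minimal, model-universal $G$-flows.
\end{theorem}

The flows in \cite{Z} are limits of strongly irreducible subshifts. These are built with an operator, adapted from \cite{FTVF}, which inserts a large pattern and blends it into its surroundings without creating new small patterns. The recent extension to non-singular and stationary actions by Hartman and Zimhoni \cite{HZ} uses the same construction. For disjointness, \cite{Z} combines Baire category and Mycielski's theorem with the result of Glasner, Tsankov, Weiss, and Zucker \cite{GTWZ} that strongly irreducible subshifts are disjoint from all minimal flows. Bernshteyn \cite{B} later gave a short proof of the Bernoulli case of that result using the Lov\'asz Local Lemma.

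Our proof uses none of these tools; it needs only the Borel--Cantelli lemma and basic facts about standard Borel spaces. The main point is Definition~\ref{Def:Stamp}. It ensures that a large pattern has copies of the earlier patterns near each of its points, including those on its boundary. Smaller patterns which collide with it can then just be discarded, so nothing has to be blended.

Several ideas come from earlier work. From \cite{Z} we keep the plan of writing, along a sparse set of markers, a pattern which contains all small patterns, as well as the use of Borel--Cantelli and of a binary tree. Packing shapes with priority given to the larger ones is in the spirit of the blueprints of Gao, Jackson, and Seward \cite{GJS}. The use of a random configuration to hit every translate of a large separated set comes from \cite{B}. Since we build all of the flows ourselves, only polynomially many translates matter, and a union bound replaces the Local Lemma.

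\section{Patterns and stamps}
\label{Sec:Stamps}

Let $K=2^\omega$, and let $G$ act on $K^G$ by $(g\cdot y)(h)=y(hg)$. A \emph{pattern} is a function $p$ from a finite, possibly empty, subset of $G$ to $K$. The \emph{copy of $p$ at $g$} is the pattern $tg\mapsto p(t)$, with domain $\dom(p)g$. We say that $p$ \emph{appears at $g$} in a partial function $f$ from $G$ to $K$ if $f$ extends this copy. So $p$ appears in $y\in K^G$ at $g$ exactly when $g\cdot y$ extends $p$.

\begin{defin}
\label{Def:Stamp}
A \emph{stamp} is a pair $\sigma=(p,H)$, where $p$ is a pattern and $H\subseteq G$ is a finite symmetric set containing $\dom(p)\cup\{1_G\}$. A partial function $f$ from $G$ to $K$ \emph{respects} $\sigma$ if for every $g\in G$,
\[
H^3g\cap\dom(f)\neq\emptyset\quad\Longrightarrow\quad p\text{ appears in $f$ at some element of }H^4g.
\]
We write $Y(\sigma)$ for the set of $y\in K^G$ which respect $\sigma$.
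\end{defin}

Thus $y\in Y(\sigma)$ iff $p$ appears in $y$ at some element of every right translate of $H^4$. In particular, $Y(\sigma)$ is closed and invariant. We record two observations.
\begin{enumerate}
\item[(S1)] The pattern $p$ respects $\sigma$. Indeed, if $H^3g$ meets $\dom(p)\subseteq H$, then $1_G\in H^4g$.
\item[(S2)] Suppose that a pattern $q$ respects $\sigma$ and appears in $f$ at $k$. If $H^3g$ meets $\dom(q)k$, then $p$ appears in $f$ at some element of $H^4g$. To see this, apply the definition to $q$ and $gk^{-1}$. Consequently, if $f$ is a union of copies of patterns which respect $\sigma$, then $f$ respects $\sigma$.
\end{enumerate}

A finite or infinite sequence of stamps $\sigma_n=(p_n,H_n)$ is \emph{coherent} if $p_n$ respects $\sigma_i$ whenever $i<n$. The next lemma supplies the pieces from which such a sequence can be continued.

\begin{lemma}
\label{Lem:Finite}
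Let $\sigma_0,\dots,\sigma_{n-1}$ be coherent, let $y\in\bigcap_{i<n}Y(\sigma_i)$, and let $F\subseteq G$ be finite. Then there is a finite $S\supseteq F$ such that $y|_S$ respects every $\sigma_i$.
\end{lemma}

\begin{proof}
Set $S_0=F$, and for $i<n$ set
\[
S_{i+1}=S_i\cup\bigcup\{\dom(p_i)h: h\in H_i^7S_i\text{ and $p_i$ appears in $y$ at $h$}\}.
\]
Let $S=S_n$, and suppose that $H_i^3g$ meets $S$. We must show that $p_i$ appears in $y|_S$ at some element of $H_i^4g$. As $y\in Y(\sigma_i)$, the pattern $p_i$ appears in $y$ at some $h\in H_i^4g$. If $H_i^3g$ meets $S_i$, then $h\in H_i^7S_i$, so this copy of $p_i$ lies in $y|_S$. Otherwise, $H_i^3g$ meets the domain of a copy of some $p_j$ in $y|_S$ with $j\geq i$. By coherence or (S1), $p_j$ respects $\sigma_i$, and (S2) finishes the proof.
\end{proof}

\section{Model-universal subshifts}
\label{Sec:Universal}

We need the standard marker lemma (see \cite{KST} and \cite[Lemma 2.2]{W}), whose proof we include.

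\begin{lemma}
\label{Lem:Markers}
Let $G$ act on a standard Borel space $X$ by Borel maps, with all stabilizers trivial. Let $H\subseteq G$ be finite and symmetric with $1_G\in H$. Then there is a Borel $M\subseteq X$ such that $H^2M=X$ and the sets $hM$, $h\in H$, are pairwise disjoint.
\end{lemma}

\begin{proof}
Put $J=H^2\setminus\{1_G\}$. As $V$ ranges over a countable algebra of Borel sets which separates points, the sets $V\setminus JV$ cover $X$. List them as $U_0,U_1,\dots$, and note that $JU_i\cap U_i=\emptyset$. Let $W_i=U_i\setminus\bigcup_{j<i}H^2W_j$ and $M=\bigcup_iW_i$. Then $H^2M=X$ and $JM\cap M=\emptyset$, as required.
\end{proof}

Given stamps $\sigma_n=(p_n,H_n)$, write $T_n=\dom(p_n)$ and $E_n=H_0^2H_1^2\cdots H_{n-1}^2$, with $E_0=\{1_G\}$. We call the sequence \emph{sparse} if for every $n$,
\[
2^{n+2}\,|E_n|\,|T_n|\leq|H_n|.
\]

\begin{prop}
\label{Prop:Universal}
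If $(\sigma_n)_{n<\omega}$ is coherent and sparse, then $Y=\bigcap_nY(\sigma_n)$ is a model-universal flow.
\end{prop}

\begin{proof}
Let $(X,\mu)$ be a free $G$-system; we may assume that all stabilizers are trivial. We will embed an invariant conull subset of $X$ in $Y$. Since free $G$-systems exist (take a Bernoulli shift), this also shows that $Y\neq\emptyset$.

Let $M_n$ be given by Lemma~\ref{Lem:Markers} for $H_n$, and put $B_n=E_nT_nM_n$. For any invariant Borel $X'\subseteq X$ we have $\mu(M_n\cap X')\leq\mu(X')/|H_n|$, and hence
\[
\mu(B_n\cap X')\leq 2^{-n-2}\mu(X').
\]
Taking $X'$ to be the set of points whose orbit lies in $\bigcup_nB_n$ gives $\mu(X')\leq\mu(X')/2$, so this set is null. Taking $X'=X$ gives $\sum_n\mu(B_n)<\infty$, so Borel--Cantelli applies. After discarding an invariant null set, we may therefore assume that
\begin{enumerate}
\item[(a)] every orbit contains a point outside $\bigcup_nB_n$;
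\item[(b)] every point lies in only finitely many of the $B_n$.
\end{enumerate}

A \emph{tile} of \emph{level} $n$ is a pair $(n,z)$ with $z\in M_n$, and it \emph{covers} the points of $T_nz$. Two tiles \emph{overlap} if they cover a common point. Distinct tiles of the same level do not overlap, as $T_n\subseteq H_n$. A \emph{chain} is a sequence of tiles of strictly increasing levels in which consecutive tiles overlap. If $(n_0,z_0),\dots,(n_\ell,z_\ell)$ is a chain with $\ell\geq 1$, then $z_i\in T_{n_i}^{-1}T_{n_{i+1}}z_{i+1}$ for each $i<\ell$, so $z_0\in E_{n_\ell}T_{n_\ell}z_\ell\subseteq B_{n_\ell}$. By (b), the chains starting at a given tile thus have a greatest length, which we call the \emph{rank} of the tile. By recursion on rank, we can now apply the following rule:
\begin{center}
\emph{a tile is kept iff it overlaps no kept tile of higher level.}
\end{center}
Distinct kept tiles do not overlap. As $G$ is countable, the rank is a Borel function, and induction on rank shows that the set of kept tiles is Borel.

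The set $R\subseteq K$ of all values taken by the patterns $p_n$ is countable, so there is a Borel injection $\iota\colon X\to K\setminus R$. Define a Borel map $f\colon X\to K$ by
\[
f(x)=\begin{cases}
p_n(t)&\text{if $x=tz$, where $(n,z)$ is kept and $t\in T_n$,}\\
\iota(x)&\text{if no kept tile covers $x$.}
\end{cases}
\]
Then $\phi(x)(g)=f(gx)$ defines an equivariant Borel map $\phi\colon X\to K^G$. Note that $p_n$ appears in $\phi(x)$ at $h$ whenever $(n,hx)$ is a kept tile.

We claim that $\phi$ takes values in $Y$. By equivariance, it is enough to show for all $x$ and $n$ that $p_n$ appears in $\phi(x)$ at some element of $H_n^4$. Choose $h\in H_n^2$ with $hx\in M_n$. If $(n,hx)$ is kept, we are done. If not, it overlaps a kept tile $(m,kx)$ with $m>n$. Then $p_m$ appears in $\phi(x)$ at $k$, and by freeness $T_mk$ meets $T_nh\subseteq H_n^3$. Since $p_m$ respects $\sigma_n$, the claim follows from (S2).

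Finally, suppose that $\phi(x)=\phi(x')$. By (a), there is $g\in G$ such that no tile covers $gx$. Then $f(gx')=f(gx)=\iota(gx)\notin R$, which forces $f(gx')=\iota(gx')$. Hence $gx=gx'$, and $\phi$ is injective.
\end{proof}

\section{Random stamps}
\label{Sec:Random}

The following lemma will give minimality and disjointness at the same time.

\begin{lemma}
\label{Lem:Random}
Let $c$ be a positive integer, and let $Q_1,\dots,Q_r$ be finite sets of patterns, each containing the empty pattern. Then there are stamps $\sigma_j=(p_j,H_j)$, $1\leq j\leq r$, with the following properties.
\begin{enumerate}
\item[(i)] Each $p_j$ is a union of copies of members of $Q_j$, and $c\,|\dom(p_j)|\leq|H_j|$.
\item[(ii)] Given $y_j\in Y(\sigma_j)$ and $q_j\in Q_j$ for each $j$, there is a single $g\in G$ such that $q_j$ appears in $y_j$ at $g$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a finite symmetric set $D\ni 1_G$ containing the domains of all the given patterns. Let $N$ be large. As $G$ is infinite, there is a set $A\ni 1_G$ of size $N$ such that the sets $D^2a$, $a\in A$, are pairwise disjoint. For $j=1,\dots,r$ in turn, put $L_j=H_1^4\cdots H_{j-1}^4$, with $L_1=\{1_G\}$, and choose a symmetric set $H_j\supseteq DAL_j$ with
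\[
c\,|DAL_j|\leq|H_j|\leq 2c\,|DAL_j|.
\]
Then $|L_{j+1}|\leq|L_j|\,(2c|D|N|L_j|)^4$. So the number of tuples $(k_j,q_j)_{j\leq r}$ with $k_j\in L_j$ and $q_j\in Q_j$ is at most $P(N)$, for a polynomial $P$ which does not depend on $N$.

Choose $\xi_j(g)\in Q_j$ uniformly at random, independently for all $j\leq r$ and $g\in G$. Call $g$ \emph{$j$-isolated} if $\xi_j(h)$ is the empty pattern for every $h\in D^2g\setminus\{g\}$. Let $p_j$ be the union, over all $j$-isolated $g\in AL_j$, of the copy of $\xi_j(g)$ at $g$. By isolation, these copies have disjoint domains. So $p_j$ is a pattern with $\dom(p_j)\subseteq DAL_j$, and (i) holds.

Fix a tuple $(k_j,q_j)_{j\leq r}$. For $a\in A$, consider the event that for every $j$, the element $ak_j$ is $j$-isolated and $\xi_j(ak_j)=q_j$. It prescribes each $\xi_j$ on $D^2ak_j$. Hence it has probability $\delta=\prod_j|Q_j|^{-|D^2|}$, and these $N$ events are independent. If $N$ is large enough, then $P(N)(1-\delta)^N<1$. By the union bound, we can then fix an outcome in which, for every tuple $(k_j,q_j)_{j\leq r}$,
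\begin{equation}
\label{Eq:Hit}
\text{there is $a\in A$ such that $q_j$ appears in $p_j$ at $ak_j$ for every $j$.}
\end{equation}

Now let $y_j$ and $q_j$ be as in (ii). Choose $h_r$ so that $p_r$ appears in $y_r$ at $h_r$. For $j=r-1,\dots,1$ in turn, choose $h_j\in H_j^4h_{j+1}$ so that $p_j$ appears in $y_j$ at $h_j$. Then $k_j:=h_1h_j^{-1}$ belongs to $L_j$. With $a$ as in \eqref{Eq:Hit}, every $q_j$ appears in $y_j$ at $ak_jh_j=ah_1$.
\end{proof}

\section{A tree of stamps}
\label{Sec:Tree}

Fix finite sets $F_0\subseteq F_1\subseteq\cdots$ with union $G$. Two partial functions from $G$ to $K$ are \emph{$n$-close} if both are defined on $F_n$ and, at each point of $F_n$, their values have the same first $n$ digits. On $K^G$ this is an equivalence relation with finitely many classes. As $n$ varies, the classes form a basis for the topology.

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
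We define stamps $\sigma_s=(p_s,H_s)$ for $s\in 2^{<\omega}$ by induction on the length of $s$, so that the stamps along each branch are coherent and sparse. Suppose this has been done for lengths less than $n$. For $s\in 2^n$, let $Y_s=\bigcap_{i<n}Y(\sigma_{s|_i})$, with $Y_\emptyset=K^G$. Pick one point of $Y_s$ from each $n$-closeness class which meets $Y_s$, and apply Lemma~\ref{Lem:Finite} to each of these points with $F=F_n$. Adding the empty pattern, we obtain a finite set $Q_s$ of patterns such that
\begin{itemize}
\item every member of $Q_s$ respects $\sigma_{s|_i}$ for all $i<n$;
\item every point of $Y_s$ is $n$-close to a member of $Q_s$.
\end{itemize}
Let the stamps $\sigma_s$, $s\in 2^n$, be given by one application of Lemma~\ref{Lem:Random} to the sets $Q_s$, $s\in 2^n$, with
\[
c=2^{n+2}\max_{s\in 2^n}\big|H_{s|_0}^2\cdots H_{s|_{n-1}}^2\big|.
\]
By (i) and (S2), coherence and sparseness are preserved. This completes the induction.

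For $\alpha\in 2^\omega$, set $Y_\alpha=\bigcap_nY(\sigma_{\alpha|_n})$. By Proposition~\ref{Prop:Universal}, this is a model-universal flow. It remains to show that $\prod_\alpha Y_\alpha$ is minimal, as then so is each factor.

Let $(y_\alpha)$ and $(y'_\alpha)$ be points of the product, let $I\subseteq 2^\omega$ be finite, and let $n<\omega$. We need $g\in G$ such that $g\cdot y_\alpha$ is $n$-close to $y'_\alpha$ for all $\alpha\in I$. By increasing $n$ and then enlarging $I$, we may assume that $\alpha\mapsto\alpha|_n$ is a bijection from $I$ to $2^n$. For $\alpha\in I$, choose $q_\alpha\in Q_{\alpha|_n}$ which is $n$-close to $y'_\alpha$. Since $y_\alpha\in Y(\sigma_{\alpha|_n})$, property (ii) provides $g$ such that $g\cdot y_\alpha$ extends $q_\alpha$ for all $\alpha\in I$. This $g$ is as required.
\end{proof}

\begin{rem}
If one only wants Weiss's theorem, no randomness is needed. Work with a single branch, let $p_n$ consist of disjoint copies of all the patterns in the set $Q$ formed at stage $n$, and take $H_n$ large.
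\end{rem}

\section{Making the flows free}
\label{Sec:Free}

This section condenses the three-coloring argument of \cite[Section 5]{Z}. For a flow $Y$, let $Y^\circ$ be the set of points with trivial stabilizer.

\begin{lemma}
\label{Lem:Free}
Let $Y$ be a minimal, zero-dimensional, metrizable flow with $Y^\circ\neq\emptyset$. Then there are a free, minimal, metrizable flow $Z$ and a factor map $Z\to Y$ under which each $y\in Y^\circ$ has a unique preimage $\rho(y)$. The map $\rho\colon Y^\circ\to Z$ is Borel, injective, and equivariant.
\end{lemma}

\begin{proof}
For $g\neq 1_G$, partition the open set $O_g=\{y\in Y:gy\neq y\}$ into clopen subsets $U_0,U_1,\dots$ of $Y$ with $gU_i\cap U_i=\emptyset$. Define $c_g\colon O_g\to\{0,1,2\}$ on $U_0,U_1,\dots$ in turn, giving $y$ the least color not already given to $gy$ or $g^{-1}y$. Then $c_g$ is continuous, and $c_g(gy)\neq c_g(y)$ for all $y\in O_g$.

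Consider the points $(y,(w_g)_g)$ of the flow $Y\times\prod_{g\neq 1_G}\{0,1,2\}^G$ such that for all $g\neq 1_G$ and $h\in G$,
\[
w_g(gh)\neq w_g(h),\qquad\text{and}\qquad w_g(h)=c_g(hy)\ \text{ whenever }hy\in O_g.
\]
They form a closed invariant set. The action on this set is free, since $w_g(g)\neq w_g(1_G)$ implies $g\cdot w_g\neq w_g$. Over each $y\in Y^\circ$ the set has exactly one point $\rho(y)$, given by $w_g(h)=c_g(hy)$, and this formula shows that $\rho$ is Borel and equivariant. Let $Z$ be any minimal subflow of the set. It projects onto $Y$ because $Y$ is minimal, so it contains every $\rho(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Free}]
The embeddings $\phi$ from Proposition~\ref{Prop:Universal} are injective and equivariant, so they take values in $Y_\alpha^\circ$. In particular, Lemma~\ref{Lem:Free} applies to each $Y_\alpha$, giving $Z_\alpha$ and $\rho_\alpha$. The embeddings $\rho_\alpha\circ\phi$ show that $Z_\alpha$ is model-universal.

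Any subflow of $\prod_\alpha Z_\alpha$ projects onto the minimal flow $\prod_\alpha Y_\alpha$, and therefore contains $\prod_\alpha\rho_\alpha[Y_\alpha^\circ]$. This set is dense, since each $\rho_\alpha[Y_\alpha^\circ]$ is a non-empty invariant subset of the minimal flow $Z_\alpha$. Hence $\prod_\alpha Z_\alpha$ is minimal.
\end{proof}

\end{document}
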